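\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{note}[thm]{Note}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\O{{\mathcal O}}
\def\P{{\mathbb P}}
\def\I{{\mathcal I}}
\def\N{{\mathcal N}}
\def\C{{\mathbb C}}
\def\wPi{\widetilde\Pi}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\dv}{div}

\title{Local Picard groups via Abel's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brevik and Nollet showed that the local class groups of a very general hypersurface
along its base locus are generated by the codimension two components of that locus.
We give a short proof, with the same sharp degree bound, which treats all dimensions
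together and assumes no theorem of Lefschetz type. The main step is an application of
the residue theorem to a moving curve.
\end{abstract}

\maketitle

\section{Introduction}

The class group of a normal local ring is an algebraic invariant, but at a singular point
of a variety its computation is a global problem, since one must know which divisors lie on
the variety. It is therefore natural to force a singularity by means of a base locus and
to choose the variety as generally as possible otherwise. Brevik and Nollet proved that
only the evident divisors then remain \cite[Theorem 1.1]{local}:

\begin{thm}\label{gens}
Fix a superficial subscheme $Y\subset\P^n_\C$, a point $p\in Y$, and an integer $l$ such
that $\I_Y(l)$ is globally generated. For every $d\geq l+2$, the very general hypersurface
$X\supset Y$ of degree $d$ is normal, and the supports of the $(n-2)$-dimensional
irreducible components of $Y$ generate $\Cl\O_{X,p}$. Thus $\O_{X,p}$ is a UFD when $Y$
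has no such component.
\end{thm}

Here a closed subscheme $Y$ is \emph{superficial} if it has codimension at least two in
$\P^n$ and its points of embedding dimension $n$ form a set of codimension at least three.
A property holds for the \emph{very general} hypersurface if it holds outside countably many
proper subvarieties of the linear system. Theorem \ref{gens} is the global ingredient in two
results of \cite{local}: normal hypersurface singularities are completions of
geometric UFDs, and all subgroups of the class group of a complete rational double point
occur on surfaces in $\P^3$.

In \cite{local}, and again in \cite{rdp}, the theorem is deduced from the Noether-Lefschetz
theorem with base locus \cite[Theorems 1.1 and 1.7]{BN}, where all the difficulty lies.
We prove the required global statement from the beginning:

\begin{thm}\label{global}
Let $Y\subset\P^n_\C$ be superficial with $n\geq3$, and let $Y_1,\dots,Y_r$ be the supports
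of its $(n-2)$-dimensional components. Suppose that $d\geq4$, that $\I_Y(d-1)$ is globally
generated and that $H^0(\I_Y(d-2))\neq0$. Then the very general hypersurface $X\supset Y$ of
degree $d$ is normal, and $\Cl X$ is generated by $Y_1,\dots,Y_r$ and the hyperplane class $H$.
\end{thm}

This statement is contained in \cite{BN}, and our contribution is its proof. For $n=3$ the
argument of \cite{BN} extends the degeneration method of Griffiths and Harris \cite{GH} and
Lopez \cite{lopez}. It classifies the moving singularities of $X$, separates the exceptional
curves of a family of resolutions on an \'etale cover, computes the Picard group of a
reducible limit surface using monodromy, and compares this with the nearby surfaces. It also
relies on the Grothendieck-Lefschetz theorem of Ravindra and Srinivas \cite{RS1}, which is
the basis of the separate proof for $n>3$ in \cite{BN,BNGL}. (These papers also obtain
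freeness of the generators, and Zariski general $X$ when $n>3$. Theorem \ref{gens} requires
neither.) The Noether-Lefschetz theorem of \cite{RS2} has a hypothesis that can fail on the
blow-up of $Y$ in every degree \cite[\S4]{BNGL}, and the topological method of Di Gennaro
and Franco \cite{DF} assumes that $X$ is smooth.

Our argument never passes to a limit surface and never examines the singularities of $X$.
Write the equation of $X$ as $F_0+szG$, where $z$ is linear and $G$ vanishes on $Y$. As $s$
varies, these hypersurfaces share a plane section $C$, and a divisor $D\subset X$ moves as a
multivalued function of $s$. The residue theorem shows that the class of $D|_C$ stays
constant. Since restriction to $C$ is injective, the class of $D$ is single valued, and so $D$ is
equivalent to a divisor which is rational in $s$. Such divisors are easy to list, because the equation is linear
in $s$.

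Several of the ingredients have a history. The pencil is the one used in \cite{GH,lopez,BN},
and the hypersurfaces containing a fixed complete intersection are central to \cite{DF}.
Injectivity of restriction is due to Weil \cite{weil} and is also used in \cite{lopez,BN}; we
include a proof. The study of divisors through Abel sums on plane sections goes back to
Poincar\'e \cite{poincare}, and Ji \cite{ji} has used Jacobians of curve sections to prove a
Noether-Lefschetz theorem up to torsion in any characteristic. The step we have not found in
the literature is Proposition \ref{constant}. It uses traces of differential forms, as in
\cite{abel}, and may be viewed as a concrete substitute for the multiplication maps in the
infinitesimal Noether-Lefschetz theorem \cite{CGGH}.

All fields below are subfields of $\C$. We use freely the theorems of Bertini \cite{jou} and Abel,
projective biduality \cite[Chapter 1]{GKZ} and Hilbert's Theorem 90. The only other inputs
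are Hironaka's principalization of ideals and the Kawamata-Viehweg vanishing theorem, which are
stated in Section 3 and are each used once.

\section{Plane sections}

In this section we show that a divisor class on a normal hypersurface is determined by its
restriction to a generic plane section.

\begin{note}\label{generic}
Let $k$ be a countable field. A complex point of a geometrically irreducible $k$-variety is
\emph{generic over $k$} if it lies on no proper closed $k$-subvariety. Very general points
are generic, and the Bertini theorems for data defined over $k$ hold at generic points.
If $a$ is generic over $k$ and $b$ is generic over $k(a)$, then $a$ is generic over $k(b)$,
by additivity of transcendence degree. We also recall that a Weil divisor $D$ on a geometrically integral, normal projective variety
is principal if it becomes so after extension of the ground field, since the formation of
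$H^0(\O(\pm D))$ commutes with field extension.
\end{note}

We begin with a case of the Kronecker-Castelnuovo theorem.

\begin{lem}\label{pencil}
Let $S\subset\P^3$ be a normal surface of degree $d\geq3$ which is not a cone. Then every
plane through a general line meets $S$ in an integral curve.
\end{lem}

\begin{proof}
The planes with non-integral section form a closed subset of the dual space, and we must show
that it has dimension at most one. A non-integral plane curve is singular, so this subset lies
in the union of the dual variety $S^\vee$ and the planes $q^\vee$ dual to the finitely many
singular points $q\in S$. It suffices to see that it contains none of the surfaces in this list.

Projection from $q$ maps $S$ dominantly to $\P^2$ because $S$ is not a cone, so the general
plane through $q$ has integral section by Bertini. If $S^\vee$ is a surface, then by biduality
a general tangent plane misses the points $q$ and is tangent at only one point. This point is
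an ordinary node of the section, since the Gauss map is generically \'etale. If the section were a sum of two curves, they
would therefore have intersection number one, and B\'ezout's theorem would give $d=2$.
\end{proof}

\begin{prop}[Weil]\label{inject}
Let $X\subset\P^n$, $n\geq3$, be a normal hypersurface of degree $d\geq3$ whose section by a
general $3$-space is not a cone. Suppose that $X$ and a Weil divisor $D$ on $X$ are defined
over a countable field $k$, and let $C=X\cap\Pi$ for a plane $\Pi$ generic over $k$. If
$D|_C\sim0$, then $D\sim0$.
\end{prop}

\begin{proof}
The curve $C$ is smooth and lies in the smooth locus of $X$, so $D|_C$ is defined. Choose a
line $L$ and a $3$-space $\Lambda$ such that the flag $L\subset\Pi\subset\Lambda$ is generic
over $k$, and replace $k$ by $\overline{k(L)}$. The planes through $L$ form a space $\P^{n-2}$.
Those with non-integral section form a closed subset which, by Lemma \ref{pencil} for
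$X\cap\Lambda$, misses the line of planes contained in $\Lambda$. Hence it contains no divisor.

The projection $X\setminus L\to\P^{n-2}$ is defined off a finite set and all its fibers are
curves. By the previous paragraph, each prime divisor of $\P^{n-2}$ pulls back to a prime
divisor. Thus every prime divisor of $X$ which does not dominate $\P^{n-2}$ is such a
pull-back, and is linearly equivalent to a multiple of $H$.

Now $\Pi$ is a generic point of $\P^{n-2}$ over $k$, so the function field of $C$ over
$k(\Pi)$ is $k(X)$. By Note \ref{generic}, $D|_C$ is the divisor of some $u\in k(X)$.
No component of $D-\dv u$ dominates $\P^{n-2}$, so $D\sim aH$ for an integer $a$. Finally
$ad=\deg D|_C=0$.
\end{proof}

\section{Residues on a moving curve}

In this section we prove that a curve which deforms along with a surface cuts a constant
divisor class on a fixed plane section. The following local observation will be used twice.

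\begin{lem}\label{poles}
Let $\phi:Z'\to Z$ be a holomorphic map of connected complex manifolds of dimension $j$,
and let $\eta$ be a $j$-form on $Z$ with at most a simple pole along a smooth hypersurface
$T\not\supset\phi(Z')$ and no other poles. If $\phi$ maps an irreducible hypersurface
$T'\subset Z'$ into a subvariety of dimension at most $j-2$, then $\phi^*\eta$ has no pole
along $T'$.
\end{lem}

\begin{proof}
Work near a general point of $T'$, where $T'$ has local equation $u=0$. Write
$\eta=\frac{dh}{h}\wedge\beta$, where $h$ is a local equation of $T$ and $\beta$ is
holomorphic. (If the image point is not on $T$, there is nothing to prove.) Since $\phi^*h$ is
a unit times a power $u^c$, the form $\phi^*\eta$ differs from
$c\,\frac{du}{u}\wedge\phi^*\beta$ by a holomorphic form. The $(j-1)$-form $\phi^*\beta$
restricts to zero on $T'$ for reasons of dimension, so $du\wedge\phi^*\beta$ is divisible
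by $u$.
\end{proof}

Let $W\subset\P^3$ be a closed subscheme of dimension at most one. By Hironaka
\cite{hironaka}, over any field of definition of $W$ there is a morphism $\pi:P\to\P^3$ from a
smooth projective threefold which is an isomorphism over $\P^3\setminus W$ and satisfies
$\I_W\O_P=\O_P(-E)$ for an effective divisor $E$.
Let $F$ and $G$ be forms of degrees $d\geq4$ and $d-1$ vanishing on $W$, and let $\Pi$ be the
plane $z=0$. For each linear form $a$, define effective divisors on $P$ by
\[
S_a=\pi^*\dv(F+aG)-E,\qquad T=\pi^*\dv(G)-E,\qquad \wPi=\pi^*\Pi.
\]
Note that $S_a\cap T=S_0\cap T$. We assume:
\begin{enumerate}
\item[(a)] $T$ is smooth, nef and big, and has no component in common with $S_0$.
\item[(b)] $\wPi$ is smooth and irreducible, $\Pi\cap W$ is finite, and $F$ and $G$ cut out
smooth curves $C$ and $\Gamma$ on $\Pi$.
\end{enumerate}

\begin{prop}\label{constant}
Let $\N\to\Delta$ be a holomorphic family of compact connected Riemann surfaces $N_a$ over a
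neighborhood $\Delta$ of $0$ in the space of linear forms, and let $\phi:\N\to P$ be a
holomorphic map with $\phi(N_a)\subset S_a$. Suppose that $\phi^*\wPi$ is the sum of $e\geq1$
disjoint sections, and that their images $q_1(a),\dots,q_e(a)\in\Pi$ avoid $\Gamma$. Then
the class of $\sum q_i(sz)$ in $\Pic C$ is constant for $s\in\C$ near $0$.
\end{prop}

\begin{proof}
Choose affine coordinates $x,y$ on $\Pi$ such that the points $q_i(0)$ are finite and
$F_y\neq0$ at each of them, and shrink $\Delta$ as needed. Since $d\geq4$, the holomorphic
differentials on $C$ are spanned by those of the form
\[
\xi=Am\,\frac{dx}{F_y},\qquad A,m\in\C[x,y],\quad \deg A\leq d-4,\quad \deg m\leq1.
\]
By Abel's theorem, it is enough to prove for each such $\xi$ that
\begin{equation}\label{abelsum}
\sum_{i=1}^e\xi\Big(\frac{\partial}{\partial s}\,q_i(sz)\Big)=0.
\end{equation}
Regard $m$ as a linear form and restrict the family to the forms $a=sz+tm$, so that $\N$ is now
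a threefold fibered over a bidisc with coordinates $s,t$.

The $2$-form $\theta=A\,dx\wedge dy/G$ on $\Pi$ has at most a simple pole along $\Gamma$ and,
as $\deg A\leq d-4$, no other pole. By Lemma \ref{poles} it acquires no pole along the
exceptional curves of $\wPi\to\Pi$, so it is a section of $\omega_{\wPi}(T)$. The
Kawamata-Viehweg theorem \cite[Theorem 4.3.1]{laz} says that $H^1(P,\omega_P(T))=0$ for a nef
and big divisor $T$ on a smooth projective variety $P$. The residue sequence
\[
0\to\omega_P(T)\to\omega_P(T+\wPi)\to\omega_{\wPi}(T)\to0
\]
therefore yields a $3$-form $\eta\in H^0(\omega_P(T+\wPi))$ with residue $\theta$ along $\wPi$.

The set $\phi^{-1}(T)$ is disjoint from the $e$ sections, and $\phi$ maps it into the
\emph{curve} $S_0\cap T$. By Lemma \ref{poles} again, $\phi^*\eta$ has no pole there. Its only
poles are thus simple poles along the sections, with residues $q_i^*\theta$. Write
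$\phi^*\eta=\alpha\wedge ds\wedge dt$, where $\alpha$ is a meromorphic differential along the
fibers. The residues of $\alpha$ on each compact fiber add up to zero, that is,
\begin{equation}\label{trace}
\sum_{i=1}^e q_i^*\theta=0.
\end{equation}

The coordinates $x(s,t),y(s,t)$ of $q_i$ satisfy $F+tmG=0$. Differentiating, we find that
$F_x\,dx+F_y\,dy+mG\,dt=0$ at points where $t=0$. Taking the wedge product with $dx$ gives
$F_y\,dx\wedge dy=-mG\,dx\wedge dt$. Hence, at these points,
\[
q_i^*\theta=-\frac{Am}{F_y}\,dx\wedge dt
=-\xi\Big(\frac{\partial q_i}{\partial s}\Big)\,ds\wedge dt,
\]
and (\ref{trace}) becomes (\ref{abelsum}).
\end{proof}

\section{Class groups of very general hypersurfaces}

In this section we prove the two theorems of the introduction. Put $V_j=H^0(\I_Y(j))$.

\begin{lem}\label{normal}
If $Y\subset\P^n$ is superficial and $\I_Y(j)$ is globally generated, then the general element
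of $V_j$ defines a normal hypersurface.
\end{lem}

\begin{proof}
The hypersurface is smooth off $Y$ by Bertini. Each $(n-2)$-dimensional component of $Y$ has a
point where $Y$ has embedding dimension less than $n$. Some element of $V_j$, and hence the
general one, has nonzero differential at that point. The singular locus thus has dimension at
most $n-3$, and Serre's criterion applies.
\end{proof}

\subsection{The global class group}

We prove Theorem \ref{global}. Let $k$ be a countable algebraically closed field over which $Y$
is defined, and let $X$ be the hypersurface given by a form $F\in V_d$ generic over $k$. It is
normal by Lemma \ref{normal}. Fix a prime divisor $D\subset X$ not contained in $Y$. We must
show that its class lies in $\langle H,Y_1,\dots,Y_r\rangle$.

\medskip\noindent\emph{Step 1: the pencil.}
The divisor $D$ is defined over a finitely generated extension of $k(F)$. Adjoining a
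transcendence basis of this extension to $k$, and taking the algebraic closure, leaves $F$
generic. So we may assume that $D$ is defined over $\overline{k(F)}$. Choose $G\in V_{d-1}$ and
homogeneous coordinates $x_0,\dots,x_n$ jointly generic over $k(F)$, and set
\[
z=x_3,\qquad\Lambda=\{x_4=\dots=x_n=0\},\qquad\Pi=\Lambda\cap\{z=0\},\qquad C=X\cap\Pi.
\]
Let $k'$ be the algebraic closure of the field generated over $k$ by the coefficients of $G$
and the $x_i$. Then $F$ is generic over $k'$. Extend $zG$ to a basis of $V_d$ defined over
$k'$, and write
\[
F=F_0+s_0zG
\]
with $F_0$ in the span of the other basis vectors. The number $s_0$ is transcendental over
$k_0=\overline{k'(F_0)}$. Put $K=k_0(s_0)$. Then $C$ is defined over $k_0$, $X$ is defined
over $K$, and $D$ is defined over $\overline K$.

\medskip\noindent\emph{Step 2: $(\sigma D)|_C\sim D|_C$ for all $\sigma\in\Gal(\overline K/K)$.}
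We apply Section 3 to $W=Y\cap\Lambda$ in $\Lambda\cong\P^3$, with $\pi:P\to\Lambda$ defined
over $k(\Lambda)$. The spaces $V_{d-1}$ and $V_d$ generate the line bundles $(d-1)H-E$ and
$dH-E$ on $P$. The first of these is therefore nef, and it is big because $V_{d-2}\neq0$ makes
$(d-2)H-E$ effective. Since $F$, $G$ and $z$ are jointly generic over $k(\Lambda)$, conditions
(a) and (b) follow from Bertini, with Lemma \ref{normal} giving smoothness of $C$ and $\Gamma$.

By Bertini again, $D\cap\Lambda$ is an integral curve not contained in $Y$, and $\Pi$ meets it
transversely at smooth points where $G\neq0$. Its normalization maps to $P$, with image in
$S_0$. This map and $D$ are defined over a finite extension of $k'(F)$. Spreading out, we obtain
a $k'$-variety $B$ with this function field, an \'etale map $B\to V_d$ written $b\mapsto F^b$,
a smooth projective family of connected curves $\N\to B$, and a morphism $\phi:\N\to P$.
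After shrinking $B$ we may assume that
\begin{itemize}
\item each $F^b$ satisfies (a) and (b), and $\phi(N_b)\subset\pi^*\dv(F^b)-E$;
\item $\phi^*\wPi$ is finite \'etale over $B$, and its image in $\Pi$ avoids $\Gamma$.
\end{itemize}
Let $Z_b$ be the zero-cycle on $\Pi$ obtained by pushing forward the fiber of $\phi^*\wPi$
over $b$. The inclusion $k'(B)\subset\overline K$ is a point $b_0\in B(\overline K)$ with
$F^{b_0}=F$ and $Z_{b_0}=D|_C$. Applying $\sigma$ gives $Z_{\sigma b_0}=(\sigma D)|_C$.

The Zariski closure of $b_0$ over $k_0$ is an irreducible curve $R\subset B$ which contains
every $\sigma b_0$ and lies over the line $F_0+\C zG$. Thus $Z_b$ is a divisor on $C$ for all
$b\in R$. Since $B\to V_d$ is a local analytic isomorphism, Proposition \ref{constant} applies
at each such $b$ to the forms $F^b+aG$, with $a$ linear in $x_0,\dots,x_3$. It shows that the
class of $Z_b$ is locally constant on $R(\C)$. As $R(\C)$ is connected, the claim follows.

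\medskip\noindent\emph{Step 3: $D$ is linearly equivalent to a divisor defined over $K$.}
The forms in $V_d$ whose restriction to $\Lambda$ vanishes to order $d$ at some point form a
closed set. It does not contain the product of a nonzero element of $V_{d-2}$, general in that space, with a general
quadric, so $X\cap\Lambda$ is not a cone. Both $D$ and $\sigma D$ are defined over
$\overline{k(F)}$, over which $\Pi$ is generic. Hence Step 2 and Proposition \ref{inject} give
$\sigma D\sim D$.

Let $K'/K$ be a finite Galois extension over which $D$ is defined. For $\sigma\in\Gal(K'/K)$
write $\sigma D-D=\dv u_\sigma$ with $u_\sigma\in K'(X)$. Choose a point $c\in C(k_0)$ on none
of the conjugates of $D$, and scale so that $u_\sigma(c)=1$. Then
$u_{\sigma\tau}=u_\sigma\cdot\sigma(u_\tau)$, since the two sides have the same divisor and the
same value at $c$. Hilbert's Theorem 90 for $K'(X)/K(X)$ provides $v\in K'(X)^*$ with
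$u_\sigma=v/\sigma v$. The divisor $D+\dv v$ is Galois invariant, hence defined over $K$.

\medskip\noindent\emph{Step 4: the divisors defined over $K$.}
Let $A$ be the coordinate ring over $k_0$ of $\P^n\setminus\{zG=0\}$. Setting $z=1$ exhibits
$A$ as a localization of a polynomial ring, so it is a UFD. The coordinate ring over $K$ of
$X\setminus\{zG=0\}$ is a localization of
\[
A[s_0]/(F_0+s_0G)\cong A,
\]
and is also a UFD. By Step 3, $D$ is therefore linearly equivalent to a divisor supported on
$X\cap\{zG=0\}$.

The hyperplane section $X\cap\{z=0\}$ is prime, of class $H$. The system $V_{d-1}$ has no base
points on $X\setminus Y$, and it maps $X$ birationally onto its image because it contains the
linear multiples of a nonzero element of $V_{d-2}$. Since $G$ is generic over $k(F)$ and
$\dim X\geq2$, Bertini shows that $G$ cuts out $D'+\sum m_iY_i$ on $X$ with $D'$ prime. Then
$D'\sim(d-1)H-\sum m_iY_i$. So every component of $X\cap\{zG=0\}$ has its class in
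$\langle H,Y_1,\dots,Y_r\rangle$, and the same is true of $D$. \qed

\subsection{The local class group}

We deduce Theorem \ref{gens}. Normality is Lemma \ref{normal}, and $l\geq1$ because $Y$ is
nonempty. If $n=2$, then $X$ is a smooth curve. If $d=3$, then $l=1$, so $Y$ is a linear
subspace and the general $X$ is smooth at $p$. In both cases $\Cl\O_{X,p}=0$.

Otherwise $n\geq3$ and $d\geq4$, and Theorem \ref{global} applies because $d-2\geq l$. Every
height one prime of $\O_{X,p}$ comes from a prime divisor on $X$, so
$\Cl X\to\Cl\O_{X,p}$ is onto. It sends the Cartier class $H$ to zero, and hence the images of
the $Y_i$ generate. \qed

\begin{ex}
The bound $d\geq l+2$ cannot be lowered. Let $Y\subset\P^3$ have ideal $(x,y,z)^l$ with
$l\geq2$, and take $d=l+1$. The general $X$ has equation $wf_l+f_{l+1}=0$, where $f_j$ is a form
of degree $j$ in $x,y,z$, and it contains the lines $f_l=f_{l+1}=0$ through $p$. These are smooth
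at $p$ while $X$ is singular there, so they are not Cartier and $\Cl\O_{X,p}\neq0$. In this
example the divisor $T$ of Section 3 is nef but not big.
\end{ex}

\begin{rmk}
When $Y$ is empty and $n=3$, Theorem \ref{global} is the classical Noether-Lefschetz theorem.
In that case one can take $P=\P^3$ and $\eta=A\,dz\wedge dx\wedge dy/(zG)$ in Section 3, so the
proof needs neither Hironaka's theorem nor the vanishing theorem.
\end{rmk}

\end{document}
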